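\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\def\d{\delta}
\def\C{{\cal C}}

\begin{document}

\title{On the range of the boundary correlation functions\\ of the Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which distributions of $n$ boundary spins are produced by
the $q$-state Potts model on planar lattices with edge-dependent
interactions of either sign. For $q\ge3$ these distributions form a
convex set, which is open in the space defined by the sum rules of Wu,
Huang and Lu. For $q\ge5$ the set is the interior of a polytope spanned
by the colorings of an explicit finite family of triangulations. The sum
rules and finitely many linear inequalities are then necessary and
sufficient. Positivity is the only inequality needed for $n\le4$, and
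exactly one more is needed for $n=5$. For $q\ge6$ the description by a
polytope is extended to spins in arbitrary positions on any surface.
\end{abstract}

\section{Introduction}

The correlation functions of $n$ Potts spins on the boundary of a planar
lattice obey a duality relation \cite{wu} and a set of linear sum rules
\cite{wuhuang}. Lu and Wu \cite{luwu} established both for general $n$,
and King and Wu \cite{kingwu} extended the duality to spins in arbitrary
positions. The sum rules are the Potts form of the Birkhoff--Lewis
equations for chromatic polynomials \cite{bl,tutte}. They are necessary
conditions, and they leave open which of their solutions come from a
lattice. For the Ising model there are further, nonlinear, identities
\cite{gbk}, and the range of the correlations has been determined for
ferromagnets \cite{gp}. For $q\ge3$ the closest results concern proper
colorings. DeVos and Seymour \cite{ds} showed that for $q=3$ every set
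of boundary colorings which is closed under permutations of the colors
is the set of extendable colorings of a planar graph. This fails for
$q\ge4$; see also \cite{dsw}. Dvo\v r\'ak and Lidick\'y \cite{dl}
studied linear inequalities among the numbers of extensions for $q=4$.
They conjectured one for $n=5$ which implies the four-color theorem.

In this paper we prove a converse to the sum rules of \cite{luwu},
allowing interactions of either sign. We first show that for $q\ge3$ two
lattices can be superposed, so that their partial partition functions
add. We deduce that the boundary correlation functions fill exactly the
interior of a convex set in the space of solutions of the sum rules
(Theorem~1). In particular, they satisfy no further identity, linear or
not. We then show that for $q\ge5$ this set is a polytope, and list a
finite set of points which span it (Theorem~2). For $n=5$ the one
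inequality beyond positivity turns out to be the $q$-color form of that
of \cite{dl}. Finally we treat spins on several faces and on other
surfaces.

\section{The Potts model}

Throughout, $q\ge3$ and $n\ge2$ are integers unless stated otherwise. A
{\it lattice} is a finite graph drawn without crossings in a closed
disc. It meets the boundary circle exactly in $n$ sites, the {\it
roots}, numbered $1,\dots,n$ clockwise. The other sites are {\it
interior}. Each site $i$ carries a spin $x_i\in\{1,\dots,q\}$, and each
edge $e=ij$ has a real coupling $K_e$. The partial partition function
and the correlation function are
\begin{equation}
Z(x_1,\dots,x_n)=\sum_{\text{interior spins}}\ \prod_{e=ij}
e^{K_e\d(x_i,x_j)},\qquad
P_n(x)=\frac{Z(x)}{\sum_{x'}Z(x')} .
\end{equation}
We write $\d_{ij}$ for $\d(x_i,x_j)$, and $[A]$ for the indicator of a
statement $A$.

{\it The sum rules}: For a partition $X$ of the roots, let $\d(X)$ be
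the indicator that the spins agree within each block. The partition is
{\it planar} if its blocks can be joined by disjoint trees in the disc.
Let $V_n$ be the real linear span of the $\d(X)$ with $X$ planar.
Expanding each edge factor in terms of $1$ and $\d$ \cite{fk} gives
\begin{equation}
Z=\sum_{X\ {\rm planar}}D_X\,\d(X)\in V_n . \label{sumrule}
\end{equation}
For $q\ge n$ the $\d(X)$ of all partitions are linearly independent.
Then (\ref{sumrule}) is the statement of \cite{luwu} that $D_X=0$ for
non-planar $X$, and $\dim V_n$ is the $n$-th Catalan number. For every
$q$ we refer to membership in $V_n$ as the sum rules.

{\it The cone $\C_n$}: In a {\it generalized lattice} each edge carries
a factor $\alpha\d+\beta(1-\d)$ with $\alpha,\beta\ge0$. This includes
the constraints $\d$ and $1-\d$. Equation (\ref{sumrule}) still holds.
Let $\C_n\subset V_n$ be the cone of finite nonnegative combinations of
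partial partition functions of generalized lattices. The interior of
$\C_n$ is always taken relative to $V_n$.

The constant function $1$ is interior to $\C_n$. To see this, take a
forest which joins the blocks of a planar $X$, and expand a factor
$1=\d+(1-\d)$ on each of its edges. One term is $\d(X)$, and the sum of
all terms is a positive constant $c$. Thus $\d(X)$ and $c-\d(X)$ lie in
$\C_n$, and so do $1\pm\epsilon\,\d(X)$ for small $\epsilon>0$. The
claim follows since the $\d(X)$ span $V_n$.

Now consider a lattice with real couplings. Write each edge factor as
the positive constant $\min(1,e^{K_e})$ plus a nonnegative remainder.
Expanding the product gives $Z=c+F$ with $c>0$ and $F\in\C_n$. Hence
\begin{equation}
Z\in{\rm int}\,\C_n\qquad\text{for every lattice with real couplings.}
\label{easy}
\end{equation}

\section{Superposition of partial partition functions}

Call a function $F$ of the root spins {\it approximable on a graph $G$}
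if it is a limit of functions $cZ$, where $c>0$ and $Z$ comes from real
couplings on $G$. For fixed $G$ these functions form a closed set, which
contains the partial partition function of every generalized lattice on
$G$. We say that $F$ is {\it approximable} if this holds for some $G$.
Limits of this kind are a standard device in the study of counting
problems \cite{clones}.

We shall use the following gluing rule. Place sites in the disc,
together with {\it cells}. These are closed discs with disjoint
interiors, which have sites only on their boundaries. Let each cell
carry an approximable function of distinct sites on its boundary, taken
in cyclic order. Then the product of these functions, summed over the
spins which are not roots, is approximable. Indeed, one draws the graph
of each function inside its cell and passes to the limit in a finite
sum. The resulting graph depends only on the graphs used in the cells.

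Our aim is to show that a sum of approximable functions is approximable.
For this we carry one bit of information through a lattice without
disturbing its spins. The bit records whether a spin agrees with an
auxiliary neighbor. Building crossings out of local constraints is an
old idea in planar 3-coloring \cite{gjs,ds}. Here the crossings must
work for every $q\ge3$ and must preserve the weights.

{\it Three sites}: The function
\begin{equation}
N(s;t,t')=[\d_{st}+\d_{st'}=1]
=\lim_{\lambda\to\infty}\lambda^{\d_{st}+\d_{st'}-2\d_{tt'}-1}
\end{equation}
is approximable on a triangle. Next take a fan with center $s$ and rim
$t,y,y',t'$, and form
\[
\sum_{x_y,x_{y'}}N(s;t,y)\,\gamma^{\d_{yy'}}N(s;y',t')
=g(\d_{st},\d_{st'}),\qquad \gamma>0 .
\]
Direct counting gives
\[
g(1,1)=(q-1)(\gamma+q-2),\qquad g(1,0)=g(0,1)=q-1,\qquad g(0,0)=\gamma .
\]
The ratio $g(1,1)g(0,0)/g(1,0)g(0,1)=\gamma(\gamma+q-2)/(q-1)$ takes
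every positive value. By adding edges $st$ and $st'$ and multiplying by
a constant, we therefore obtain every positive function of the two bits.
Taking limits, we find that
\begin{equation}
\psi(\d_{st},\d_{st'})\ \text{ is approximable for every }\
\psi:\{0,1\}^2\to[0,\infty), \label{psi}
\end{equation}
on a graph which does not depend on $\psi$. With one more edge $tt'$ we
also obtain
\begin{equation}
E(s,t,t')=[\text{the three spins are all equal or all distinct}]
=\lim_{\epsilon\to0}\,[\d_{st}=\d_{st'}]\,\epsilon^{\d_{tt'}-\d_{st}} .
\end{equation}

{\it Carrying a bit across an edge}: Take a quadrilateral $s,t,s',t'$.
Draw a path $t,y,z,t'$ inside it, and divide it into the triangles
formed by $s$ or $s'$ with an edge of the path. Define
\[
B(s,t,s',t')=\sum_{x_y,x_z}E(s,t,y)\,E(s',t,y)\,N(s;y,z)\,N(s';y,z)\,
\psi(\d_{sz},\d_{st'}),
\]
where $\psi(0,1)=1/(q-1)$, $\psi(1,0)=1/(q-2)$ and
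$\psi(0,0)=\psi(1,1)=0$. The five factors occupy different triangles, so
$B$ is approximable. There are two kinds of nonzero terms.

i) $x_y=x_t$. The factors $E$ force $x_s=x_{s'}=x_t$. The factors $N$
leave $q-1$ values $x_z\ne x_s$, and $\psi$ requires $\d_{st'}=1$.

ii) $x_y\ne x_t$. The factors $E$ force
$x_s,x_{s'}\notin\{x_t,x_y\}$. The factors $N$ then force
$x_s=x_z=x_{s'}$. There are $q-2$ values of $x_y$, and $\psi$ requires
$\d_{st'}=0$.

\noindent
It follows that
\begin{equation}
B(s,t,s',t')=\d_{ss'}\,[\d_{st}=\d_{st'}] . \label{B}
\end{equation}

{\it Carrying a bit along an edge}: Take a strip with lower side
$s,y,s'$ and upper side $t,r,r',t'$. Divide it into the triangles $str$,
$sry$, $yrr'$, $yr's'$ and $s'r't'$, and define
\[
M(s,t,t',s')=\sum_{x_y,x_r,x_{r'}}[\d_{st}=\d_{sr}]\,N(r;s,y)\,
[\d_{yr}=\d_{yr'}]\,N(r';y,s')\,[\d_{s'r'}=\d_{s't'}] .
\]
This is approximable by (\ref{psi}). The factors $N$ require
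$x_y\notin\{x_s,x_{s'}\}$, which leaves $q-2+\d_{ss'}$ values. Fix one
of them. If $\d_{st}=1$, the only nonzero term has $x_r=x_s$ and
$x_{r'}=x_{s'}$, and it requires $\d_{s't'}=1$. If $\d_{st}=0$, the only
nonzero term has $x_r=x_{r'}=x_y$, and it requires $\d_{s't'}=0$. Hence
\begin{equation}
M(s,t,t',s')=(q-2+\d_{ss'})\,[\d_{st}=\d_{s't'}] . \label{M}
\end{equation}

{\it Addition}: Let $G_0$ and $G_1$ be generalized lattices with partial
partition functions $Z_0$ and $Z_1$. Draw them in the same disc, with
the same roots and otherwise in general position, and make every
crossing a new site. Add edges until the graph is connected, and then
double every edge, so that all degrees are at least two. Call the result
$H$.

For $\sigma=0,1$ we assign factors $u^{(\sigma)}_e(\d)$ to the edges of
$H$. Each edge of $G_\sigma$ has been cut into pieces. One piece
receives the original factor and the others receive $\d$. All remaining
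edges of $H$ receive the factor $1$. With this assignment $H$ has the
partial partition function $q^{k_\sigma}Z_\sigma$, where $k_\sigma$ is
the number of interior sites of $G_{1-\sigma}$.

The edges at a site of $H$ divide its neighborhood into corners. At a
root, the boundary circle also delimits corners. Put a new site, called
a {\it marker}, in every corner. An edge $e=ss'$ then lies in a thin
hexagon $s,t_1,t_2,s',t_3,t_4$. Here $t_1,t_4$ are the markers of $s$ on
the two sides of $e$, and $t_2,t_3$ are those of $s'$. These hexagons
have disjoint interiors. Erase $e$, put two new sites $p,p'$ in its
place with $p$ nearer to $s$, and insert the four cells
\begin{equation}
B(s,t_1,p,t_4)\ B(s',t_2,p',t_3)\ M(p,t_1,t_2,p')\
\psi_e(\d_{pt_4},\d_{pp'}),\qquad
\psi_e(\sigma,d)=\frac{u_e^{(\sigma)}(d)}{q-2+d} . \label{hex}
\end{equation}
By (\ref{B}) and (\ref{M}), the sum of (\ref{hex}) over $x_p,x_{p'}$
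vanishes unless the four bits $\d_{st_1}$, $\d_{st_4}$, $\d_{s't_2}$,
$\d_{s't_3}$ have a common value $\sigma$. In that case it equals
$u_e^{(\sigma)}(\d_{ss'})$.

Do this for every edge. Consecutive markers at a site now have the same
bit, and so do the markers at the two ends of an edge. Since $H$ is
connected, all markers have the same bit $\sigma$. The sum over the spin
of a marker gives $1$ if $\sigma=1$ and $q-1$ if $\sigma=0$. If there
are $\tau$ markers, we conclude that
\[
(q-1)^\tau q^{k_0}Z_0+q^{k_1}Z_1
\]
is approximable. By rescaling the two factors of one edge of $H$, the
coefficients can be given any nonnegative values. The graph obtained
depends on the graphs $G_0$ and $G_1$ but not on their edge factors. We
may therefore pass to limits in $Z_0$ and $Z_1$. This proves that the
sum of two approximable functions is approximable, and hence that
\begin{equation}
\text{every function in $\C_n$ is approximable, for every $n$.}
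\label{approx}
\end{equation}

\section{The range of the correlation function}

We now remove the limits from (\ref{approx}). Let $F_1,\dots,F_m\in\C_n$
span $V_n$. We claim that there is one graph on which every function
\begin{equation}
F=\sum_{i=1}^m w_iF_i,\qquad w_1,\dots,w_m>0, \label{open}
\end{equation}
is exactly of the form $cZ$, with real couplings and $c>0$.

Insert $m$ additional roots $t_1,\dots,t_m$ between the roots $n$ and
$1$, and consider
\[
\Phi=\sum_{i=1}^m F_i(x_1,\dots,x_n)\,\d_{1t_i}
\prod_{j\ne i}(1-\d_{1t_j}) .
\]
The edges from $1$ to the $t_j$ can be drawn without crossings, so
$\Phi\in\C_{n+m}$. By (\ref{approx}), $\Phi$ is the limit of functions
$\Phi_k$ of the form $cZ$ on a fixed graph. Join the root $1$ to each
$t_j$ by an edge of coupling $\log w_j$, drawn outside the disc. Then
enlarge the disc so that the $t_j$ become interior sites. On the
resulting graph with $n$ roots we have the functions
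\[
Z^{(k)}(w)=(q-1)^{1-m}\sum_{x_{t_1},\dots,x_{t_m}}\Phi_k
\prod_j w_j^{\d_{1t_j}} .
\]
They are of the form $cZ$, they lie in $V_n$ by (\ref{sumrule}), and
they are continuous in $w$. As $k\to\infty$ they converge to
$\sum_iw_iF_i$, uniformly on compact sets of $w$.

Fix $F$ and $w$ as in (\ref{open}). Choose a linear map
$L:V_n\to\mathbb R^m$ with $\sum_i(Lv)_iF_i=v$. Choose also a closed
ball about $0$ in $V_n$ on which $w+Lv$ has positive entries. The map
\[
v\mapsto v+F-Z^{(k)}(w+Lv)
\]
tends to zero uniformly on the ball, so for large $k$ it sends the ball
into itself. By Brouwer's theorem it has a fixed point $v$, and there
$Z^{(k)}(w+Lv)=F$. This proves the claim.

Every $F\in{\rm int}\,\C_n$ is of the form (\ref{open}) for some list
$F_1,\dots,F_m$, because $F-\epsilon\sum_{X\,{\rm planar}}\d(X)\in\C_n$
for small $\epsilon$. If finitely many $F_i$ generate $\C_n$, the same
argument applied to $F-\epsilon\sum_iF_i$ shows that this one list
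serves for every $F$. Together with (\ref{easy}), this establishes

\medskip\noindent
{\it Theorem 1}: Let $q\ge3$. A probability distribution on
$\{1,\dots,q\}^n$ is the correlation function $P_n$ of a planar lattice
with real couplings if and only if it lies in ${\rm int}\,\C_n$. In
particular, the correlation functions form a convex set, which is open
among the normalized solutions of the sum rules. If $\C_n$ is finitely
generated, all of them are obtained by varying the couplings on a single
graph.

\medskip
The restriction $q\ge3$ is needed. For $q=2$, with spins $\pm1$, one has
the identity \cite{gbk}
\[
\langle x_1x_2x_3x_4\rangle=\langle x_1x_2\rangle\langle x_3x_4\rangle
-\langle x_1x_3\rangle\langle x_2x_4\rangle
+\langle x_1x_4\rangle\langle x_2x_3\rangle .
\]
The normalizations of $\d_{12}\d_{34}$ and $\d_{14}\d_{23}$ are limits
of correlation functions. For their average, the left side is $1$ and
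the right side is $1/2$.

{\it Absence of further identities}: For $q\ge3$, a polynomial which
vanishes on $P_n$ for all planar {\it ferromagnets} vanishes on all
normalized solutions of the sum rules. Indeed, take the $F_i$ in
(\ref{open}) to be the planar $\d(X)$. This gives one graph whose
correlation functions contain an open set of such solutions. On that
graph the polynomial is a rational function of the $e^{K_e}$. It
vanishes when all $K_e>0$, and therefore vanishes identically.

{\it Homogeneous antiferromagnets}: Fix $K\in[-\infty,0)$, and put
$\theta=(e^K-1)/(e^K+q-1)$, so that $-1/(q-1)\le\theta<0$. A path of
$\ell\ge2$ edges of coupling $K$ acts as a single edge of coupling
$K_\ell$, where
\[
e^{K_\ell}=\frac{1+(q-1)\theta^\ell}{1-\theta^\ell} .
\]
The $K_\ell$ alternate in sign and tend to zero. Parallel paths
therefore give a dense set of real couplings. Hence the lattices with
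the single coupling $K$ already give a dense subset of the range in
Theorem~1. This includes uniformly random proper colorings, for which
$K=-\infty$.

Before treating general $q$ and $n$, we work out the cases in which
there is no inequality other than positivity.

{\it The case $q=3$}: We show by induction on $n$ that $\C_n$ contains
the indicator of the orbit of any configuration $x$ under permutations
of the colors. For one root this indicator is $1$. If two consecutive
spins of $x$ agree, remove one of the two roots and attach it again by
an edge $\d$. If three consecutive spins are distinct, remove the middle
root and attach it to its two neighbors by edges $1-\d$. In the
remaining case $x$ alternates between two colors, and we use the wheel
with rim $1,\dots,n$ and all factors $1-\d$. By Theorem~1, {\it every}
strictly positive distribution which is symmetric in the three colors is
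a boundary correlation function. This is a weighted counterpart of the
theorem of \cite{ds}.

{\it The case $n\le4$}: Let $q\ge4$ and $F\in V_n$. Decompose $F$
according to the set $S$ of indices $i$ (mod $n$) with $x_i\ne x_{i+1}$:
\begin{equation}
F=\sum_S R_SF,\qquad
R_S=\prod_{i\in S}(1-\d_{i,i+1})\prod_{i\notin S}\d_{i,i+1} .
\label{walls}
\end{equation}
The term with $S$ empty is a multiple of the indicator that all spins
agree, and the terms with $|S|=1$ vanish. For $|S|=k\ge2$, keep one root
from each run of equal spins. Merging consecutive roots preserves the
planarity of a partition. So $R_SF$ becomes $Rf$, where $f\in V_k$ and
$R$ is the indicator of the proper colorings of the $k$-cycle. If
$Rf\in\C_k$, then $R_SF\in\C_n$, since the other roots can be attached
by edges $\d$.

Now suppose $F\ge0$. For $k=2,3$ the function $Rf$ is a nonnegative
multiple of $R$. For $k=4$ we have $Rf=R\,(a+b_1\d_{13}+b_2\d_{24})$,
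and all four values of $(\d_{13},\d_{24})$ occur. With
$\mu=\min(0,b_2)$, both $a+\mu+b_1\d_{13}$ and $b_2\d_{24}-\mu$ are
nonnegative edge factors. Hence $Rf\in\C_4$. Thus for $n\le4$ the cone
$\C_n$ consists of all nonnegative functions in $V_n$. Every strictly
positive normalized solution of the sum rules is then a correlation
function.

\section{The general analysis}

We now find generators for $\C_n$. For $k\ge3$, a {\it tile} with $k$
sides is a simple plane graph with the following properties. Its outer
face is bounded by a $k$-cycle, all its other faces are triangles, and
{\it each interior site has degree at least $q+1$}. The function of a
tile is the number of its proper $q$-colorings with given colors on the
outer cycle. For $k=2$ we use the function $1-\d$, and for $k=1$ the
function $1$.

Let $X$ be a planar partition, and shrink to a point each tree of a
forest which joins its blocks. The disc falls into polygons whose
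corners are blocks of $X$. Two polygons share at most one corner. The
sides of the polygons are the $n$ arcs of the boundary circle, and they
are grouped according to the planar partition $Y$ which is paired with
$X$ in \cite{luwu}. Fill each polygon with a tile, and put
\begin{equation}
W=\d(X)\prod_{\rm polygons}(\text{function of the tile}). \label{W}
\end{equation}
Each $W$ lies in $\C_n$. If $i<j$ and $W',W''$ are of the form
(\ref{W}), then so is
\begin{equation}
\d_{ij}\,W'(x_i,\dots,x_{j-1})\,
W''(x_j,\dots,x_n,x_1,\dots,x_{i-1}) . \label{pinch}
\end{equation}

{\it Reduction to tiles}: We claim that the partial partition function
$Z$ of any generalized lattice is a nonnegative combination of the
functions (\ref{W}). The method is that of Birkhoff and Lewis for the
five-color problem \cite{bl}. We use induction on $n$, and for fixed $n$
on the number of interior sites. For $n=1$ the function $Z$ is constant,
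and for $n=2$ it is a nonnegative combination of $\d$ and $1-\d$. So let
$n\ge3$. There are two cases.

i) Some edge carries the factor $\d$. If the edge has an interior end,
contract it. Any loops which arise contribute nonnegative constants, and
the number of interior sites decreases. If the edge joins two roots
$i<j$, it cuts the disc in two. Shrinking it in each part writes $Z$ as
a product like (\ref{pinch}) of two partial partition functions with
fewer roots. In either event the claim follows by induction.

ii) The general case. By expanding the edge factors and using i), we may
assume that every edge carries $1-\d$. Since $1=\d+(1-\d)$, we may also
add any edge $1-\d$ which can be drawn without crossings. Add the $n$
sides of the boundary polygon, and delete duplicates of parallel edges,
keeping these sides. Then add edges inside the polygon as long as the
graph remains simple and plane. The sites on any inner face are now
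pairwise adjacent. Since $K_4$ cannot be drawn with all its sites on one
face, every inner face is a triangle.

If all interior degrees exceed $q$, the graph is a tile and we are done.
Otherwise some interior site has $d\le q$ neighbors, with spins
$y_1,\dots,y_d$ in cyclic order. The sum over its spin is
\begin{equation}
q-\#\{y_1,\dots,y_d\}=(q-d)+\sum_{1\le j<i\le d}\d(y_i,y_j)
\prod_{j<k<i}\bigl[1-\d(y_i,y_k)\bigr], \label{star}
\end{equation}
because for fixed $i$ the sum over $j$ indicates whether the color $y_i$
has occurred before. All coefficients in (\ref{star}) are nonnegative.
Each term can be drawn without crossings in place of the deleted site,
as a fan of edges from the $i$-th neighbor. The number of interior sites
has decreased, and the claim follows.

{\it The size of a tile}: Let $q\ge5$. We show that a tile with $k$
sides and $I\ge1$ interior sites satisfies
\begin{equation}
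(q-5)I\le k-6,\qquad I\le\frac{(k-2)^2}{12} . \label{size}
\end{equation}
The proof strips off the outer layer, as in the isoperimetric inequality
of Angel, Benjamini and Horesh \cite{abh}. We use induction on $k$. A
chord of the outer cycle splits the tile into two tiles with
$k_1+k_2=k+2$ and $3\le k_1,k_2<k$. The bounds (\ref{size}) for the
parts which have interior sites then imply the bounds for the whole.

Suppose there is no chord. By Euler's relation the tile has $2k+3I-3$
edges. Hence the number of edges from the outer cycle to interior sites
is
\[
m=2k-6-\sum_{v\ {\rm interior}}(\deg v-6)\le 2k-6-(q-5)I .
\]
The triangles which meet the outer cycle are of two kinds. There are $k$
which contain one of its sides, and some number $k'$ which contain
exactly one of its sites. Each contains two of the $m$ edges, and each
of these edges lies in two such triangles. So $k+k'=m$, and
\[
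0\le k'\le k-6-(q-5)I .
\]
This gives the first bound.

The interior neighbors of each outer site form a path, and consecutive
paths share an end. The interior sites therefore induce a connected
graph. Its bounded faces are triangles, and its outer walk has length
$k'$. At most $\max(k',1)\le k-5$ sites lie on this walk. Every other
site is interior to a 2-connected block. These blocks are tiles, whose
numbers of sides satisfy $\sum k_i\le k'\le k-6$. By induction,
\[
I\le k-5+\sum_i\frac{(k_i-2)^2}{12}\le k-5+\frac{(k-8)^2}{12}
=\frac{(k-2)^2}{12} .
\]
This proves (\ref{size}). The polygons in (\ref{W}) have $n$ sides in
total, so for $q\ge5$ there are only finitely many $W$. If $q\ge n$ as
well, no tile has an interior site.

{\it The vertices for $q\ge\max(n,5)$}: In this range no $W$ can be
omitted. Suppose that $W$, with partition $X$, is a combination of
functions (\ref{W}) with positive coefficients. Each of them vanishes
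wherever $W$ does. Let $x^X$ be a configuration which gives the blocks
of $X$ distinct colors. Since $W(x^X)=1$, some $W'$ in the combination
is nonzero at $x^X$, and so its partition $X'$ refines $X$. Since
$W'(x^{X'})=1$, we have $W(x^{X'})\ne0$, and so $X$ refines $X'$. Thus
$X'=X$.

If a diagonal used in $W$ were absent from $W'$, we could give its two
ends the same color and keep all other blocks distinct. This would make
$W'=1$ and $W=0$, which is impossible. Hence the triangulations agree
and $W'=W$. Combining these results with Theorem~1, we arrive at

\medskip\noindent
{\it Theorem 2}: Let $q\ge5$. The correlation functions $P_n$ of planar
lattices with real couplings form exactly the relative interior of a
polytope of dimension $\dim V_n-1$, and all of them occur on a single
graph. The polytope is the convex hull of the normalizations of the
nonzero functions (\ref{W}). Each of these uses at most $(n-2)^2/12$
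interior sites, and at most $\max(0,n-6)/(q-5)$ if $q\ge6$. If $q\ge n$,
they use no interior sites and are precisely the vertices of the
polytope.

\medskip
The functions $W$ have integer values. For any given $q\ge5$ and $n$,
the complete list of inequalities is therefore obtained by a finite
calculation.

For $q\ge\max(n,5)$ the number $v_n$ of vertices is a sum over planar
partitions $Y$. A block of size $1$ or $2$ has weight $1$, and a block
of size $k\ge3$ is weighted by the number of triangulations of a
$k$-gon. Decomposing along the block which contains the first arc, we
find that $v(z)=1+\sum_{n\ge1}v_nz^n$ satisfies
\begin{equation}
v=1+w+\tfrac12\,w\bigl(1-\sqrt{1-4w}\bigr),\qquad w=zv .
\end{equation}
This gives $v_n=2,5,15,51,190$ for $n=2,\dots,6$.

{\it The case $n=5$}: Let $q\ge5$, and write $\d_j=\d_{j-1,j+1}$ with
indices mod $5$. In (\ref{walls}) the terms with $|S|\le4$ lie in $\C_5$
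whenever $F\ge0$. The remaining term is
\[
RF=R\,\Bigl(a+\sum_jb_j\d_j\Bigr).
\]
Only ten of the functions (\ref{W}) do not vanish on the proper
colorings of the pentagon. They are $R\,\d_j$ and the triangulated
pentagons $R\,(1-\d_{j-1}-\d_{j+1})$. Consequently a nonnegative
$F\in V_5$ lies in $\C_5$ if and only if $RF$ lies in the cone spanned
by these ten functions.

A linear form $\alpha a+\sum_jy_jb_j$ is nonnegative on the ten
functions if and only if $y_j\ge0$ and $y_{j-1}+y_{j+1}\le\alpha$ for
all $j$. For a nonzero form we may take $\alpha=1$. The constraints
$y_{j-1}+y_{j+1}\le1$ link the five coordinates in a cycle. At a vertex
of the resulting polytope with all $y_j>0$, these five constraints are
tight and $y_j=1/2$. On a face $y_j=0$ the cycle becomes a path, whose
constraint matrix is totally unimodular, so the vertices there are
integral. They are the indicators of $\emptyset$, $\{j\}$ and
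$\{j,j+1\}$. By Farkas' lemma, the cone is therefore defined by
\begin{equation}
a\ge0,\qquad a+b_j\ge0,\qquad a+b_j+b_{j+1}\ge0,\qquad
2a+\sum_jb_j\ge0 . \label{five}
\end{equation}
The first three expressions are values of $F$. The last one is new. All
four are positive for $F=1$, so the interior of $\C_5$ is obtained by
making all inequalities strict. Writing the values of $P_5$ with the
spins as subscripts, we obtain the

\medskip\noindent
{\it Corollary}: Let $q\ge5$. A strictly positive distribution $P$ of
five spins is the correlation function of a planar lattice with real
couplings if and only if it obeys the sum rules and
\begin{equation}
P_{12145}+P_{12325}+P_{12343}+P_{12315}+P_{12342}>3P_{12345} .
\label{pent}
\end{equation}

\medskip
The inequality is not redundant. For $0<\epsilon<1/2$, the function
$R\,(2-\sum_j\d_j)+\epsilon$ is strictly positive and obeys the sum
rules, but violates (\ref{pent}).

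Let $A_4$ denote the left side of (\ref{pent}), and let $A_3$ be the sum
of $P$ over the five patterns which color the pentagon properly with
three colors. The sum rules give $A_3=2A_4-5P_{12345}$, so (\ref{pent})
is equivalent to $3A_3>A_4$. This form also makes sense for $q=4$. There
the inequality $3A_3\ge A_4$ is the conjecture of Dvo\v r\'ak and
Lidick\'y \cite{dl}. Our proof does not reach that case, since the term
$q-d$ in (\ref{star}) is negative for $q=4$ and $d=5$.

\section{Several faces and other surfaces}

Let $\Sigma$ be a compact connected surface with $n$ roots on its
boundary. Let $g$ be the Euler genus of the closed surface obtained by
filling its holes. The sphere with several holes describes spins on
several faces of a planar lattice, as in \cite{kingwu}. A spin in the
bulk is a root which is alone on its hole. Define lattices in $\Sigma$
and the cone $\C(\Sigma)$ as before. Let $V(\Sigma)$ be spanned by the
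$\d(X)$ for which the blocks of $X$ can be joined by disjoint trees in
$\Sigma$.

The proof of Theorem~1 applies without change. The proof of (\ref{easy})
uses only such forests. Two graphs can be put in general position in
$\Sigma$ and joined into a connected graph, and the hexagons of
(\ref{hex}) are discs. The additional roots $t_j$ are placed on a short
boundary arc next to the root $1$, and the edges of coupling $\log w_j$
are drawn in a collar attached along this arc.

For $q\ge6$ the cone $\C(\Sigma)$ is again finitely generated. Expand
the edge factors so that each is $\d$ or $1-\d$, and apply the following
operations as long as possible. Contract an edge $\d$ which has an
interior end. Replace a loop by its constant value, and merge parallel
edges. Once these steps no longer apply, use (\ref{star}) to remove an
interior site of degree at most $q$. Each operation reduces the number
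of interior sites, or keeps it fixed and reduces the number of edges, so
the process ends. It leaves a nonnegative combination of simple graphs
whose interior sites all have degree at least $q+1$.

If such a graph has $I$ interior sites, Euler's relation bounds its
number of edges by $3(I+n+g)$. Hence $(q+1)I\le6(I+n+g)$, and only
finitely many functions occur. This gives

\medskip\noindent
{\it Theorem 3}: For $q\ge3$, the correlation functions of lattices in
$\Sigma$ with real couplings are exactly the normalized elements of the
interior of $\C(\Sigma)$ in $V(\Sigma)$. For $q\ge6$ they form the
relative interior of a polytope. The polytope is spanned by the
normalized partial partition functions of graphs with edge factors $\d$
and $1-\d$ and at most $6(n+g)/(q-5)$ interior sites.

\section{Summary}

We have determined the range of the boundary correlation functions of
the planar Potts model with real couplings. For all $q\ge3$ it is the
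convex set of Theorem~1, and the sum rules of \cite{wuhuang,luwu} are
the only identities. For $q=3$ the range consists of all positive
symmetric distributions. For $q\ge5$ it is the interior of the polytope
spanned by the functions (\ref{W}), and the first inequality beyond
positivity is (\ref{pent}). Theorem~3 extends the polytope to any
surface for $q\ge6$. We have not decided whether the range is the
interior of a polytope for $q=4$ and $n\ge5$, or for $q=5$ on surfaces
other than the disc. The exact range for purely ferromagnetic couplings
is also not determined here.

\end{document}
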